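\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coreg}{coreg}
\newcommand{\sub}[1]{\par\vspace{0.3cm}{\bf #1}}
\newcommand{\st}[1]{\par\vspace{0.1cm}{\bf #1}}

\begin{document}

\begin{center}
\large \bf Coregularity of general Fano hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}
{\small We prove that a general Fano hypersurface of large dimension $n$ and degree $d\geqslant n/\sqrt{\log n}$ has coregularity $d-2$. This range contains all Fano degrees except for a proportion that tends to zero. More precisely, the codimension of a log canonical centre of any log Calabi--Yau pair on such a hypersurface is at most the Fano index. The proof combines an inequality for the Gauss maps of subvarieties with a local inequality for differential forms and a theorem on lifting divisors from log canonical centres.\vspace{0.1cm}

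Bibliography: 26 titles.}
\end{quote}\vspace{0.5cm}

\noindent 14J45, 14J70, 14E30

\section*{Introduction}

{\bf 0.1. Statement of the main result.} Let ${\mathbb P}={\mathbb P}^{n+1}$ over ${\mathbb C}$, where $n\geqslant 3$, and let ${\cal F}$ be the space of forms of degree $d$ on ${\mathbb P}$, where $3\leqslant d\leqslant n+1$. A non-singular hypersurface $X=\{F=0\}$ with $F\in{\cal F}$ is a Fano variety of index $r=n+2-d$, that is, $K_X=-rH$ for the hyperplane class $H$. Divisors have rational coefficients and $\sim$ means ${\mathbb Q}$-linear equivalence. We abbreviate ``log canonical'' to ``lc''.

A {\it complement} on $X$ is an effective divisor $B\sim -K_X$ such that $(X,B)$ is lc. The {\it coregularity} $\coreg X$ is the least dimension of an lc centre on a dlt modification of $(X,B)$, taken over all complements $B$, see \cite{Mor}. Equivalently, the largest dimension of the dual complex of such a pair is $n-1-\coreg X$.

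The sum of $r$ general hyperplane sections is a complement, so $\coreg X\leqslant d-2$. The problem is whether a complement with worse singularities, or with components of high degree and small coefficients, can do better. We show that for a general $X$ of almost any degree it cannot.

\st{Theorem 1.} {\it There is an absolute constant $n_0$ with the following property. If $n\geqslant n_0$ and
$$
\frac{n}{\sqrt{\log n}}\leqslant d\leqslant n+1,
$$
then the hypersurfaces $X$ in a non-empty Zariski open subset of ${\cal F}$ satisfy the two claims below.

{\rm (i)} For every complement $B$, every lc centre of $(X,B)$ has dimension at least $d-2$.

{\rm (ii)} $\coreg X=d-2$.}

\st{Corollary 1.} {\it Let $X$ be as in Theorem 1.

{\rm (i)} If $D\sim tH$ is effective, $0<t\leqslant r$, and $(X,D)$ is lc, then every lc centre of $(X,D)$ has codimension at most $\lceil t\rceil$ in $X$.

{\rm (ii)} The dual complex of a log Calabi--Yau pair $(X,B)$ has dimension at most $r-1$. In particular, $X$ has no complement with maximal boundary.

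{\rm (iii)} Suppose that a quasi-monomial valuation $v$ degenerates $X$ to a klt Fano variety, in the sense that the associated graded of the anticanonical ring is finitely generated and has klt Proj. Then the rational rank of $v$ is at most $r$.}

\st{Proof of the corollary.} For (i), add to $D$ general hyperplane sections: $r-\lceil t\rceil$ of them with coefficient 1, and one with coefficient $\lceil t\rceil-t$. The result is a complement. Cutting an lc centre $Z$ of $(X,D)$ successively by the reduced sections gives lc centres of this complement. By Theorem 1 we never reach a point, and $\dim Z-(r-\lceil t\rceil)\geqslant d-2$. Claim (ii) restates Theorem 1 (ii). A valuation as in (iii) is an lc place of a complement \cite[Theorem 4.2]{LXZ}, so (iii) follows from (ii). Q.E.D.\vspace{0.1cm}

Both parts of Theorem 1 need a lower bound on $d$.

\st{Example 1.} Let $(d-2)(d+1)\leqslant 2n$. At a general point $o$ of a general $X$, write the affine equation as a sum $q_1+\dots+q_d$ of homogeneous terms. The hypertangent divisor $T_i=\{q_1+\dots+q_i=0\}\cap X$ of \cite{Puk98} has class $iH$ and multiplicity $i+1$ at $o$. Let $B$ be the sum of $T_1,\dots,T_{d-2}$ and $r-\binom{d-1}{2}$ general hyperplane sections through $o$. Then $B\sim rH$ and $B$ has multiplicity $n$ at $o$. By Bertini's theorem the blow up of $o$ is a log resolution. Hence $B$ is a complement and the point $o$ is an lc centre.

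\st{Example 2.} Let $r\geqslant\binom{2d-2}{d-1}$. Then a general $X$ meets some linear space $\Lambda\cong{\mathbb P}^{d-1}$ in $\{x_1\cdots x_d=0\}$. Indeed, such a section deforms with $X$ when the $r$ normal derivatives of $F$ span the forms of degree $d-1$ on $\Lambda$. By inversion of adjunction, $r$ general hyperplanes through $\Lambda$ give a complement of coregularity zero.\vspace{0.1cm}

For the degrees between these examples and the range of Theorem 1 the problem remains open. Theorem 3 (i) below gives partial information there.

\sub{0.2. The condition of general position.} Let $Z\subset X$ be an irreducible subvariety of dimension $m\geqslant 2$; the case $Z=X$ is allowed. A {\it Gauss model} of $Z$ is a generically finite surjective morphism $\widetilde Z\to Z$ from a non-singular projective variety, such that the map sending a general point to the embedded tangent space of $Z$ extends to a morphism from $\widetilde Z$ to the Grassmannian. Let $\gamma$ be the pull back of the Pl\"ucker class. It is base point free. All pull backs of $H$ are again denoted by $H$.

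The only generality assumption on $X$ that we use is the following.\vspace{0.1cm}

(G) For every Gauss model $\widetilde Z$ and every non-singular subvariety $S\subset\widetilde Z$ of dimension $j\geqslant 2$ with $H^j\cdot S>0$,
$$
\bigl(\gamma+(j+1)H\bigr)^j\cdot S\geqslant\bigl((d+j)^j-n(j+1)^j\bigr)\,H^j\cdot S.
$$

\st{Theorem 2.} {\it If the coefficients of $F$ are algebraically independent over ${\mathbb Q}$, then $X$ satisfies} (G).

\st{Theorem 3.} {\it Let $X$ be a non-singular hypersurface satisfying {\rm (G)}, and let $B$ be a complement on $X$.

{\rm (i)} If $d\geqslant 5\sqrt n$, then $(X,B)$ has no lc centre of dimension $m$ with $2\leqslant m\leqslant d-3$.

{\rm (ii)} If $d\geqslant n/\sqrt{\log n}$ and $n$ exceeds an absolute constant, then no point or curve is an lc centre of $(X,B)$.}\vspace{0.1cm}

Let us deduce Theorem 1. By Birkar's boundedness of complements \cite{Bir}, in the form given in \cite[Appendix A]{BLX}, there is an integer $N=N(n)$ such that every divisorial lc place of a complement on $X$ is an lc place of a complement $B$ with $NB\in|-NK_X|$. The pairs $(X,B)$ with $X$ non-singular and $NB\in|-NK_X|$ form a family of finite type. Stratifying it so that each stratum has a simultaneous log resolution, we see that the non-singular hypersurfaces violating Theorem 1 (i) form a constructible set. By Theorems 2 and 3 this set misses a Zariski dense subset of ${\cal F}$, so its closure is proper. This proves (i). An lc centre on a dlt modification maps onto an lc centre on $X$, and (ii) follows.

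\sub{0.3. The structure of the paper.} Section 1 contains the proof of Theorem 3, apart from one local estimate. That estimate and Theorem 2 are proved in Section 2, which does not use the results of Section 1.

Subadjunction bounds the class $\gamma$ of an lc centre from above, while (G) bounds it from below. Comparing the two gives Theorem 3 (i).

For a point or a curve this comparison is not available. Given such a centre, we add to $B$ a divisor of small degree which is as singular there as possible, subject to the new pair remaining lc outside a set of dimension at most one. The obstruction to making it more singular is either $X$ itself or an lc centre $Z$ of dimension at least two. Using (G), we construct on every such centre a divisor which is more singular in proportion to its degree; it plays the role of a hypertangent divisor. We then show that a divisor with this property exists on $X$ and does not contain $Z$. This contradicts the choice made at the start.

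\sub{0.4. Historical remarks.} The regularity of a pair was defined by Shokurov \cite{Sho}. Moraga \cite{Mor} introduced coregularity as an invariant of Fano varieties, and \cite{FFMP} shows that small coregularity bounds the index of complements. Smooth Fano threefolds were studied by Avilov, Loginov and Przyjalkowski \cite{ALP}, who proved that a general quartic threefold has positive coregularity. For special threefolds of coregularity zero see \cite{Zha}. For $r=1$, Theorem 1 follows from Pukhlikov's theorem on divisorial canonicity \cite{Puk05}. We know of no published computation of the coregularity of general hypersurfaces of a fixed index $r\geqslant 2$ in large dimension. In Theorem 1 the index may be as large as $n-o(n)$.

Several ideas in the proof come from earlier work. Deforming a subvariety together with the hypersurface is the method of Clemens, Ein and Voisin \cite{Cle,Ein,Voi}; it was applied to surfaces in Fano hypersurfaces in \cite{BR}. The count of sections after a Frobenius pull back is in the spirit of the lim Ulrich sequences of \cite{Ma}. Zhuang \cite{Zhu} proved superrigidity by playing Nadel vanishing against a count of monomials, and Subsection 2.3 follows that pattern. The use of wedge products there to bound the order of a polynomial is modelled on the Shestakov--Umirbaev inequality as treated in \cite{Kur}. Step 2 of Subsection 1.4 adapts an argument from Shokurov's special termination \cite{Fuj}.

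\section{Exclusion of log canonical centres}

Throughout this section $X$ is non-singular and satisfies (G). We set up subadjunction in Subsection 1.1 and prove Theorem 3 (i) in Subsection 1.2. The proof of Theorem 3 (ii) occupies Subsections 1.3--1.5. For standard facts about pairs we refer to \cite{KM,Kol}.

\sub{1.1. Admissible divisors.} Call an effective divisor $D$ on $X$ {\it admissible of excess} $s$ if $K_X+D\sim sH$ and the set $\Sigma$ where $(X,D)$ is not lc has dimension at most one. For a divisorial valuation $v$, let $A_D(v)$ be its log discrepancy with respect to $(X,D)$.

Take the lc modification of $(X,D)$ \cite{OX}, followed by a crepant ${\mathbb Q}$-factorial dlt modification. This gives a birational morphism $f\colon Y\to X$ and a dlt pair $(Y,\Gamma)$, where $\Gamma$ is the strict transform of $D$ plus the reduced exceptional divisor, such that
$$
K_Y+\Gamma=f^*(K_X+D)-P\sim sH-P.
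$$
The divisor $P$ is effective and exceptional, and $f(\Supp P)\subset\Sigma$. A component $E$ of $P$ has coefficient $-A_D(E)$. Since $-P$ is the pull back of a relatively ample divisor on the lc modification, $\sigma H-P$ is semiample for $\sigma\gg0$. Since $(Y,\Gamma)$ is lc, every $v$ satisfies
\begin{equation}\label{depth}
v(P)\geqslant -A_D(v).
\end{equation}

A {\it stratum} is either $Y$ or an lc centre of $(Y,\Gamma)$. The strata are the irreducible components of intersections of components of $\lfloor\Gamma\rfloor$. They are normal, and $(Y,\Gamma)$ has simple normal crossings at their generic points \cite[Theorem 4.16]{Kol}. A stratum $V$ is {\it large} if $\dim f(V)\geqslant2$, and then $f(V)$ is a {\it large centre} of $D$. No large stratum lies in $\Supp P$. The large centres are $X$ and the centres of dimension at least two of valuations with $A_D(v)=0$.

Let $E$ be a prime divisor on a normal variety, with local equation $t$. For a rational $i$-form $\eta$, let $\lambda_E(\eta)$ be the largest integer $\lambda$ such that $\eta\in t^{\lambda}\Omega^i(\log E)$ at the generic point of $E$; put $\lambda_E(0)=\infty$. For a rational function $\psi$ we have $\lambda_E(\psi\eta)=\ord_E\psi+\lambda_E(\eta)$ and
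\begin{equation}\label{logorder}
\lambda_E(d\psi)\geqslant\ord_E\psi,\qquad
\lambda_E(\eta\wedge\eta')\geqslant\lambda_E(\eta)+\lambda_E(\eta').
\end{equation}

A rational number $\theta\geqslant0$ is an {\it $m$-slope} of $D$ if every component $E$ of $P$, with coefficient $p$, satisfies
$$
\lambda_E(dy_1\wedge\dots\wedge dy_m)\geqslant\theta p
$$
whenever $y_i=\ell_i/\ell_0$ for linear forms $\ell_0,\dots,\ell_m$ with $\ell_0|_{f(E)}\not\equiv0$. Zero is always an $m$-slope.

\st{Proposition 1.1.} {\it Let $D$ be admissible of excess $s$, let $V$ be a large stratum, $Z=f(V)$ and $m=\dim Z$. Let $\theta$ be an $m$-slope of $D$. There is a Gauss model $\widetilde Z$ of $Z$, with a nef divisor $M$ and an effective divisor $\Theta$, such that:

{\rm (i)} $(s+m+1)H\sim\gamma+M+\Theta$;

{\rm (ii)} if $bH-\Theta$ is equivalent to an effective divisor on $\widetilde Z$, then $bH-(1+\theta)P|_V$ is equivalent to an effective divisor on $V$.}

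\st{Proof.} Write $(K_Y+\Gamma)|_V=K_V+\Gamma_V$ and put $D_V=\Gamma_V+P|_V$. Then $D_V\geqslant0$ and $K_V+D_V\sim sH$. Let $V\to Z^{\circ}\to Z$ be the Stein factorization. The pair $(V,D_V)$ is lc over the generic point of $Z^\circ$, so $(V,D_V)\to Z^\circ$ is an lc-trivial fibration. By the canonical bundle formula \cite[Theorem 3.6]{FG}, on every sufficiently high resolution $\widetilde Z\to Z^\circ$ we have
$$
sH\sim K_{\widetilde Z}+D_{\widetilde Z}+M
$$
with $M$ nef. The coefficient of a prime divisor $E_Z$ in $D_{\widetilde Z}$ is $1-t(E_Z)$, where $t(E_Z)$ is the lc threshold, possibly negative, of the pull back of $E_Z$ over its generic point. It is computed with respect to the crepant pull back of $(V,D_V)$.

We choose $\widetilde Z$ to be a Gauss model. A component $E_V$ of $P|_V$ does not dominate $Z$, so $\ord_{E_V}$ restricts to a divisorial valuation of ${\mathbb C}(Z^\circ)$. We may assume that each of these finitely many valuations is given by a divisor on $\widetilde Z$.

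The sections of $\Omega^m_{\mathbb P}(m+1)$ are spanned by the forms $\ell_0^{m+1}dy_1\wedge\dots\wedge dy_m$, where $y_i=\ell_i/\ell_0$. Their pull backs to $\widetilde Z$ are the Pl\"ucker coordinates of the Gauss map. If $R\geqslant0$ is their common divisor of zeros, then
$$
K_{\widetilde Z}+(m+1)H\sim\gamma+R.
$$
Thus (i) holds for $\Theta=D_{\widetilde Z}+R$. It shows that $-\Theta$ is nef over $Z^\circ$. The push forward of $\Theta$ to $Z^\circ$ is effective, because $D_V\geqslant0$. By the negativity lemma, $\Theta\geqslant0$.

Let $E_V$ be a component of $P|_V$. It is a stratum, so exactly one component $E$ of $P$ contains it, and $E$ meets $V$ transversally at the generic point of $E_V$. If $p$ is the coefficient of $E$ in $P$, then $E_V$ has coefficient $p$ in $P|_V$ and $1+p$ in $D_V$. Write $e\cdot\ord_{E_Z}$ for the restriction of $\ord_{E_V}$ to ${\mathbb C}(\widetilde Z)$. Then $t(E_Z)\leqslant-p/e$.

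Choose $\eta=dy_1\wedge\dots\wedge dy_m$ with $\ell_0|_{f(E_V)}\not\equiv0$ and $\lambda_{E_Z}(\eta)=1+\ord_{E_Z}R$. A local generator of $\Omega^m_{\widetilde Z}(\log E_Z)$ pulls back to a logarithmic form with non-zero residue along $E_V$. By transversality, logarithmic forms on $(Y,E)$ restrict to logarithmic forms on $(V,E_V)$. Hence
$$
e\,\lambda_{E_Z}(\eta)=\lambda_{E_V}(\eta|_V)\geqslant\lambda_E(\eta)\geqslant\theta p,
$$
and therefore $e\cdot\ord_{E_Z}\Theta\geqslant(1+\theta)p$.

Now let $G\sim bH$ be a divisor on $\widetilde Z$ with $G\geqslant\Theta$. It is the pull back of an effective ${\mathbb Q}$-Cartier divisor on $Z^\circ$. By the last inequality, the pull back of that divisor to $V$ is at least $(1+\theta)P|_V$. Q.E.D.

\sub{1.2. Centres of intermediate dimension.} Let us prove Theorem 3 (i). Suppose that $Z$ is an lc centre of $(X,B)$ of dimension $m$, where $2\leqslant m\leqslant d-3$. Apply Proposition 1.1 with $D=B$ and $s=0$. The class $(m+1)H-\gamma$ is pseudo-effective. As $\gamma$ and $H$ are nef, for $j\leqslant m$ we get
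$$
\bigl(\gamma+(j+1)H\bigr)^j\cdot H^{m-j}\leqslant(m+j+2)^j\,H^m.
$$
Condition (G), applied to a section of $\widetilde Z$ by $m-j$ general hyperplanes, now gives
$$
(d+j)^j-(m+j+2)^j\leqslant n(j+1)^j.
$$
If $m\geqslant3$, take $j=3$. Then $3d^2<(d+3)^3-(d+2)^3\leqslant64n$. If $m=2$, take $j=2$. Then $(d+2)^2-36\leqslant9n$, while $d\geqslant5$. Both inequalities contradict $25n\leqslant d^2$. Q.E.D. for Theorem 3 (i).

\sub{1.3. Divisors on large strata.} Condition (G) turns an upper bound for $\gamma$ into a lower bound in the pseudo-effective cone.

\st{Proposition 1.2.} {\it Let $\widetilde Z$ be a Gauss model on which $kH-\gamma$ is pseudo-effective, where $k\geqslant0$. Then $\gamma+(3-\kappa)H$ is pseudo-effective for}
$$
\kappa=\frac{(d+2)^2-9n}{2(k+3)}.
$$

\st{Proof.} Put $L=\gamma+3H$ and $m=\dim\widetilde Z$. By \cite[Theorem 2.2]{BDPP}, it is enough to show that $L\cdot C\geqslant\kappa H\cdot C$ when $C$ is an intersection of $m-1$ general very ample divisors on a non-singular modification of $\widetilde Z$. This modification is again a Gauss model. Let $S$ be the intersection of the first $m-2$ of the divisors. On the surface $S$ the classes $L$, $H$, $C$ are nef and big, and
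$$
L^2\geqslant\bigl((d+2)^2-9n\bigr)H^2,\qquad L\cdot H\leqslant(k+3)H^2.
$$
The first inequality is (G). The second follows from the hypothesis.

Write $H=\alpha L+H_0$ and $C=\beta L+C_0$ with $H_0$ and $C_0$ orthogonal to $L$. Then $-H_0^2\leqslant\alpha^2L^2$ and $-C_0^2\leqslant\beta^2L^2$. The Hodge index theorem gives $H\cdot C\leqslant2\alpha\beta L^2$, that is,
$$
L^2\,(H\cdot C)\leqslant2\,(L\cdot H)(L\cdot C).
$$
These inequalities together yield $L\cdot C\geqslant\kappa H\cdot C$. Q.E.D.\vspace{0.1cm}

The next statement is proved in Subsection 2.3. It does not use (G).

\st{Proposition 1.3.} {\it Let $D$ be admissible of integer excess $s\geqslant1$. If an integer $j\geqslant s+1$ satisfies
\begin{equation}\label{count}
\binom{m+j-1}{j}>(j+1)^2\binom{n+s+2}{s+1},
\end{equation}
then $m/(j+1)$ is an $m$-slope of $D$.}

\st{Proposition 1.4.} {\it Let $n$ be sufficiently large, $d\geqslant n/\sqrt{\log n}$ and $s=\lceil\log^2n\rceil$. Let $D$ be admissible of excess $s$. Then for every large stratum $V$ there is a rational $\sigma<s$ such that $(\sigma H-P)|_V$ is equivalent to an effective divisor.}

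\st{Proof.} Let $m=\dim f(V)$ and let $\theta$ be an $m$-slope. By Proposition 1.1 (i), we can apply Proposition 1.2 with $k=s+m+1$. For $b=s+m+5-\kappa$ the class
$$
bH-\Theta\sim\bigl(\gamma+(3-\kappa)H\bigr)+M+H
$$
is big. By Proposition 1.1 (ii), the number $\sigma=b/(1+\theta)$ has the required property provided that $\sigma<s$. This inequality is equivalent to
\begin{equation}\label{need}
2(s+m+4)(5+m-s\theta)<(d+2)^2-9n.
\end{equation}
The right hand side is $(1+o(1))d^2$. Here and below the error terms are uniform in $m$ and $d$ as $n\to\infty$.

If $m\leqslant d/2$, take $\theta=0$. The left hand side of (\ref{need}) is then at most $(\frac12+o(1))d^2$.

If $m>d/2$, put $u=\log(n/m)$, so that $0\leqslant u\leqslant\log(2\sqrt{\log n})$, and set
$$
i=\left\lceil\frac{2(s+1)u}{\log n}\right\rceil+1,\qquad j=s+1+i.
$$
For large $n$ we have $j\leqslant2s$ and $m/j\geqslant\sqrt n$. Hence $(m/j)^i\geqslant\sqrt n\,(n/m)^{s+1}$, and
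$$
\binom{m+j-1}{j}\geqslant\frac{m^{s+1}}{(s+1)!}\Bigl(\frac mj\Bigr)^i
\geqslant\sqrt n\,\frac{n^{s+1}}{(s+1)!}\geqslant\frac{\sqrt n}{2}\binom{n+s+2}{s+1}.
$$
So (\ref{count}) holds for large $n$, and we may take $\theta=m/(j+1)$. Then
$$
m-s\theta=\frac{m(i+2)}{j+1}\leqslant m\Bigl(\frac{2u}{\log n}+\frac{4}{\log^2n}\Bigr).
$$
Since $m^2\log(n/m)\leqslant n^2/(2{\rm e})$, the left hand side of (\ref{need}) is at most
$$
\Bigl(\frac2{\rm e}+o(1)\Bigr)\frac{n^2}{\log n}\leqslant\Bigl(\frac2{\rm e}+o(1)\Bigr)d^2.
$$
Thus (\ref{need}) holds in both cases. Q.E.D.

\sub{1.4. Lifting from the strata.} An individual divisor on a stratum need not extend to $Y$. However, it is enough to have such divisors on all large strata at once.

\st{Proposition 1.5.} {\it Let $D$ be admissible of excess $s>0$. Suppose that for every large stratum $V$ there is a rational $\sigma<s$ such that $(\sigma H-P)|_V$ is equivalent to an effective divisor. Then for some rational $\sigma<s$ there is an effective divisor on $Y$, equivalent to $\sigma H-P$, whose support contains no large stratum.}

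\st{Proof.} Call a rational number $\sigma$ {\it good} if such a divisor exists. All sufficiently large $\sigma$ are good. Let $\sigma_0$ be the infimum of the good numbers, so that every rational $\sigma>\sigma_0$ is good. Suppose that $\sigma_0\geqslant s$. We shall find a good number smaller than $\sigma_0$.\vspace{0.1cm}

{\it Step 1. The minimal model program.} Take a general effective $A_0\sim\frac r2H$ on $X$ with $(X,A_0)$ klt, and write $K_Y+\Gamma_0=f^*(K_X+A_0)$. For a small rational $\varepsilon>0$ put $\Gamma_1=(1-\varepsilon)\Gamma+\varepsilon\Gamma_0$. This divisor is effective and $(Y,\Gamma_1)$ is klt. It is also big, since its support contains that of $f^*A_0$. We have
$$
K_Y+\Gamma_1\sim(1-\varepsilon)(\sigma_1H-P)\quad\mbox{with}\quad\sigma_1<s.
$$
Run the $(K_Y+\Gamma_1)$-program with scaling of $H$:
$$
Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots.
$$
It terminates by \cite[Corollary 1.4.2]{BCHM}. We keep the letters $H$ and $P$ for their push forwards to the models $Y_i$. Let $\tau_i$ be the least $\sigma\geqslant\sigma_1$ for which $\sigma H-P$ is nef on $Y_i$. These numbers are rational and non-increasing. If $\tau_i>\sigma_1$, the next extremal ray $R_i$ satisfies
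$$
(\tau_iH-P)\cdot R_i=0,\qquad H\cdot R_i>0.
$$
The program ends either with $\tau_i=\sigma_1$, or with a fibration, in which case no $\sigma<\tau_i$ is good. So there is a first index $l$ with $\tau_l\leqslant\sigma_0$. Put $Y^+=Y_l$, mark transforms on $Y^+$ with a plus, and set $\tau_{-1}=\infty$.

For $i<l$ we have $\tau_i>\sigma_0\geqslant s$. Thus $P\cdot R_i>0$, and $R_i$ is negative for $K_Y+\Gamma$ and for every $\sigma H-P$ with $\sigma<\tau_{l-1}$. In particular $(Y^+,\Gamma^+)$ is dlt. For $\sigma<\tau_{l-1}$, push forward identifies the effective divisors equivalent to $\sigma H-P$ on $Y$ with those equivalent to $\sigma H^+-P^+$ on $Y^+$, and the transform of each of them contains the exceptional locus of every step. There are good numbers below $\tau_{l-1}$. Hence $Y\dashrightarrow Y^+$ is an isomorphism at the generic point of each large stratum.

The nef divisor $\tau_lH^+-P^+$ is a positive multiple of the log canonical class of a klt pair with big boundary, so it is semiample \cite{BCHM}. Therefore $\tau_l$ is good, and $\tau_l=\sigma_0$. We obtain a surjective morphism $h\colon Y^+\to W$ with connected fibres and an ample divisor $A$ on $W$ such that
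$$
\sigma_0H^+-P^+\sim h^*A.
$$

{\it Step 2. The strata acquire no new divisors.} Let $U\subset Y^+$ be the open set left unchanged by all the steps. We claim that
\begin{equation}\label{inP}
Y^+\setminus U\subset\Supp P^+.
\end{equation}
After a flip, $P$ is negative on the flipped curves and so contains them. At a divisorial contraction, the pull back of the push forward of $P$ exceeds $P$ by a positive multiple of the contracted divisor, because $P\cdot R_i>0$. So the push forward contains the image of that divisor. Now (\ref{inP}) follows by induction.

The log discrepancy of a valuation centred outside $U$ has increased strictly \cite[Lemma 3.38]{KM}. Hence every stratum of $(Y^+,\Gamma^+)$ meets $U$ and is the transform of a stratum of $(Y,\Gamma)$.

Let $V$ be a large stratum. A prime divisor of $V^+$ which lies in $\Supp P^+$ is a component of the intersection of $V^+$ with a component of $\lfloor\Gamma^+\rfloor$. It is therefore a stratum and meets $U$. By (\ref{inP}), the set $V^+\setminus U$ has codimension at least two in the normal variety $V^+$. So the hypothesis of the proposition gives an effective divisor
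$$
G_V\sim(\sigma H^+-P^+)|_{V^+}\quad\mbox{with}\quad\sigma<s\leqslant\sigma_0.
$$

{\it Step 3. The images of large strata.} Let $V$ be a large stratum and $S=h(V^+)$. We prove two claims.

(a) The set $V^+\cap\Supp P^+$ does not dominate $S$.

(b) If a stratum $T^+\not\subset\Supp P^+$ has $h(T^+)=S$, then $T$ is large.

Let $\Phi$ be a component of a general fibre of $V^+\to S$. It lies neither in $\Supp G_V$ nor in $\Supp P^+$. The effective ${\mathbb Q}$-Cartier divisor
$$
G_V+\Bigl(1-\frac{\sigma}{\sigma_0}\Bigr)P^+|_{V^+}\sim\frac{\sigma}{\sigma_0}\,h^*A|_{V^+}
$$
is numerically trivial on $\Phi$, so it is disjoint from $\Phi$. This proves (a).

By (\ref{inP}), the projective variety $\Phi$ lies in $U$, where $f$ is defined. The class $H^+$ is numerically trivial on $\Phi$, so $f$ contracts $\Phi$. Hence $\dim S\geqslant\dim f(V)\geqslant2$. On the other hand, the sections defining $h$ are pull backs of forms on $X$, and these forms have no common zero on $Y^+\setminus\Supp P^+$. For $T^+$ as in (b), the map $h|_{T^+}$ therefore factors rationally through $f(T)$. Thus $\dim f(T)\geqslant\dim S\geqslant2$, which proves (b).\vspace{0.1cm}

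{\it Step 4. Linking.} We claim that $S\not\subset h(\Supp P^+)$. For $V=Y$ this is (a), so let $V\neq Y$.

We use Koll\'ar's theorem on ${\mathbb P}^1$-linking \cite[Definition 9 and Theorem 10]{Sources}, in the following form. Let $(Y^+,\Delta)$ be dlt, and let $h$ be a proper morphism with connected fibres such that $K_{Y^+}+\Delta$ is equivalent to a pull back. Let $T_0$ be minimal among the lc centres whose image contains a given irreducible subvariety $S$, and let $E$ be any lc centre with $S\subset h(E)$. Then there are lc centres $T_1,\dots,T_k$ with $T_k\subset E$ (possibly $k=0$), and strata $T'_i\supset T_{i-1}\cup T_i$, all with the same image as $T_0$.

Add to $\Gamma$ a general effective divisor equivalent to $(\sigma_0-s)H$, with small coefficients. All the steps are negative for the resulting dlt pair. Its push forward $(Y^+,\Delta)$ is thus dlt, has the same strata as $(Y^+,\Gamma^+)$, and satisfies $K_{Y^+}+\Delta\sim h^*A$.

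Suppose that $S\subset h(E)$ for a component $E$ of $P^+$. Choose $T_0$ inside $V^+$, so that $h(T_0)=S$. By (a), $T_0\not\subset\Supp P^+$. If $T_{i-1}\not\subset\Supp P^+$, then $T'_i$ comes from a large stratum by (b). Applying (a) to that stratum gives $T_i\not\subset\Supp P^+$. By induction $T_k\not\subset\Supp P^+$, which contradicts $T_k\subset E$.\vspace{0.1cm}

{\it Step 5. Conclusion.} By Step 4 there is an effective divisor $A'\sim A$ which contains $h(\Supp P^+)$ and does not contain $h(V^+)$ for any large stratum $V$. For a small rational $\delta>0$ the divisor
$$
h^*A'-\delta P^+\sim\sigma_0H^+-(1+\delta)P^+
$$
is effective and contains none of the $V^+$. So $\sigma_0/(1+\delta)$ is good, contrary to the definition of $\sigma_0$. Q.E.D.

\sub{1.5. Points and curves.} Let us prove Theorem 3 (ii). Suppose that $v$ is the order of vanishing along a divisor over $X$, that $A_B(v)=0$, and that the centre of $v$ has dimension at most one. Put $s=\lceil\log^2n\rceil$.

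Apply \cite[Corollary 1.4.3]{BCHM} to $(X,(1-\varepsilon)B)$ for a small $\varepsilon>0$. It extracts the divisor of $v$ on a variety of Fano type. By \cite[Corollary 1.3.2]{BCHM}, the bigraded algebra
$$
\bigoplus_{a,b\geqslant0}\{g\in H^0(X,{\cal O}_X(a))\,|\,v(g)\geqslant b\}
$$
is finitely generated. Fix bihomogeneous generators, and call $b/a$ the {\it rate} of a generator of bidegree $(a,b)$. Let $\rho_1>\dots>\rho_l=0$ be the rates that occur, and let $N$ be a common multiple of the degrees $a$. Let ${\cal M}_i\subset|NH|$ be spanned by the powers $g^{N/a}$ of the generators of rate at least $\rho_i$. Then $v({\cal M}_i)\geqslant N\rho_i$, and ${\cal M}_l$ is base point free.

A monomial in the generators whose rate exceeds $\rho_i$ involves a generator whose rate exceeds $\rho_i$. This gives the following property.\vspace{0.1cm}

$(*)$ If $G\sim\sigma H$ is effective and $v(G)>\sigma\rho_i$, then $i>1$ and $\Supp G$ contains the base locus of ${\cal M}_{i-1}$.\vspace{0.1cm}

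Define $c_1,c_2,\ldots\geqslant0$ successively: $c_i$ is the largest number such that $c_1+\dots+c_i\leqslant s$ and the pair
$$
\Bigl(X,\;B+\frac{c_1}{N}{\cal M}_1+\dots+\frac{c_i}{N}{\cal M}_i\Bigr)
$$
is lc outside a set of dimension at most one. On a common log resolution of $B$ and the systems ${\cal M}_k$, this condition is a finite set of linear inequalities with rational coefficients, so $c_i$ is rational. Stop at the first index $i$ for which $c_1+\dots+c_i=s$. Such an index exists, because ${\cal M}_l$ is base point free.

Replace each ${\cal M}_k$ by the average of sufficiently many general members. We get an admissible divisor $D$ of excess $s$, and by (\ref{depth})
\begin{equation}\label{rate}
v(P)\geqslant-A_D(v)\geqslant c_1\rho_1+\dots+c_i\rho_i\geqslant s\rho_i.
\end{equation}

If $i=1$, put $Z=X$. If $i>1$, the maximality of $c_{i-1}$ gives a valuation of log discrepancy zero whose centre $Z$ has dimension at least two and lies in the base locus of ${\cal M}_{i-1}$. Its log discrepancy is still zero for $D$. In either case $Z$ is a large centre of $D$, and by $(*)$
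\begin{equation}\label{obstruction}
v(G)\leqslant\sigma\rho_i\quad\mbox{for every effective }G\sim\sigma H\mbox{ with }Z\not\subset\Supp G.
\end{equation}
Some effective divisor contains the centre of $v$ and does not contain $Z$. Hence $\rho_i>0$.

By Propositions 1.4 and 1.5, there are $\sigma<s$ and an effective divisor $G'\sim\sigma H-P$ on $Y$ containing no large stratum. Then $G'+P=f^*G$ for an effective divisor $G\sim\sigma H$ on $X$, and $Z\not\subset\Supp G$. By (\ref{rate}),
$$
v(G)\geqslant v(P)\geqslant s\rho_i>\sigma\rho_i.
$$
This contradicts (\ref{obstruction}). Q.E.D. for Theorem 3.

\section{Estimates for Gauss maps and differential forms}

Theorem 2 is proved in Subsections 2.1 and 2.2, and Proposition 1.3 in Subsection 2.3.

\sub{2.1. Deforming a subvariety.} Let $\varphi\colon\widetilde Z\to Z\subset X$ be a Gauss model and $m=\dim Z$. Let $Q$ be the pull back of the universal quotient bundle on the Grassmannian. It is globally generated, of rank $c=n+1-m$, and its determinant is $\gamma$. The Euler sequence gives a surjection
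$$
\varphi^*T_{\mathbb P}\to Q(H).
$$
Its kernel contains the image of $T_{\widetilde Z}$ and coincides with that image at the generic point. Hence the map $dF\colon\varphi^*T_{\mathbb P}\to{\cal O}(dH)$ factors through a map
$$
\delta\colon Q(H)\to{\cal O}(dH).
$$

\st{Proposition 2.1.} {\it Suppose that the coefficients of $F$ are algebraically independent over ${\mathbb Q}$. Then for every $g\in{\cal F}$ there is a section $\nu_g\in H^0(\widetilde Z,Q(H))$ with $\delta(\nu_g)=\varphi^*g$.}

\st{Proof.} The non-singular variety $\widetilde Z$ and the morphism $\widetilde Z\to X$ are defined over a finitely generated field $K\subset{\mathbb C}$ containing the coefficients of $F$. By algebraic independence, there is a derivation $\partial\colon K\to{\mathbb C}$ taking the coefficients of $F$ to those of $-g$. Make the base change
$$
K\to{\mathbb C}[\epsilon]/(\epsilon^2),\qquad a\mapsto a+\epsilon\,\partial a.
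$$
It gives a first order deformation of $\widetilde Z$ with a morphism to $\{F-\epsilon g=0\}$.

On affine open sets the deformation of $\widetilde Z$ is trivial. There the deformation of the morphism is a section $\xi$ of $\varphi^*T_{\mathbb P}$ with $dF(\xi)=\varphi^*g$. On overlaps these sections differ by images of vector fields on $\widetilde Z$. So their images in $Q(H)$ glue to the required section. Q.E.D.

\sub{2.2. Proof of Theorem 2.} Let $S\subset\widetilde Z$ be as in (G), and restrict $Q$, $\delta$ and the sections $\nu_g$ to $S$. Intersection numbers are now taken on $S$.

As $Q$ is globally generated, $c-1$ general sections are independent outside a closed set of codimension at least two. On the complement of that set they give an exact sequence of vector bundles
\begin{equation}\label{seq}
0\to{\cal O}^{\oplus(c-1)}\to Q\to{\cal O}(\gamma)\to0.
\end{equation}
Choose linear forms $y_0,\dots,y_j$ with no common zero on $S$. They define a generically finite morphism $\pi\colon S\to{\mathbb P}^j$ of degree $e=H^j$.

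We need the sections $\nu_g$ only for the finitely many monomials $g$ of degree $d$ in $y_0,\dots,y_j$. Spread out all these data and reduce them to an algebraically closed field of large characteristic $p$. The properties just listed and the intersection numbers are preserved, and $\gamma$ and $H$ remain base point free.

The sheaf $\pi_*{\cal O}_S$ has rank $e$. So for some $a\geqslant0$ there are sections $u_1,\dots,u_e$ of ${\cal O}_S(aH)$ which are linearly independent over the polynomial ring in $y_0,\dots,y_j$.

Let $q$ be a power of $p$, and let ${\rm Fr}$ be the corresponding power of the absolute Frobenius morphism of $S$. Pulling back $\delta$ and twisting by $(jq+a)H$, we get a linear map
\begin{equation}\label{frob}
H^0\bigl({\rm Fr}^*Q\otimes{\cal O}(((j+1)q+a)H)\bigr)\longrightarrow H^0\bigl({\cal O}(((d+j)q+a)H)\bigr).
\end{equation}
It takes $w\cdot{\rm Fr}^*\nu_g$ to $wg^q$ for every section $w$ of ${\cal O}((jq+a)H)$.

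If $y^\alpha$ is a monomial of degree $(d+j)q$, then
$$
\sum_{i=0}^j\lfloor\alpha_i/q\rfloor>(d+j)-(j+1)=d-1.
$$
So $y^\alpha$ is divisible by $g^q$ for a monomial $g$ of degree $d$. The image of (\ref{frob}) therefore contains all the products $y^\alpha u_i$, and they are linearly independent.

The Frobenius pull back of (\ref{seq}) is exact, and sections of vector bundles on $S$ extend across closed sets of codimension two. This bounds the dimension of the source of (\ref{frob}), and we obtain
\begin{align*}
e\binom{(d+j)q+j}{j}\leqslant{}&(c-1)\,h^0\bigl(q(j+1)H+aH\bigr)\\
&+h^0\bigl(q(\gamma+(j+1)H)+aH\bigr).
\end{align*}
Divide by $q^j/j!$ and let $q\to\infty$. The asymptotic Riemann--Roch formula for nef divisors gives
$$
(d+j)^jH^j\leqslant(c-1)(j+1)^jH^j+\bigl(\gamma+(j+1)H\bigr)^j.
$$
Since $c-1\leqslant n$, condition (G) follows. Q.E.D.

\sub{2.3. Proof of Proposition 1.3.} Let $E$ be a component of $P$, with coefficient $p$. Let $y_i=\ell_i/\ell_0$ be as in the definition of an $m$-slope, and suppose that
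\begin{equation}\label{small}
\lambda_E(dy_1\wedge\dots\wedge dy_m)<\frac{mp}{j+1}.
\end{equation}
In particular the form is non-zero, so $y_1,\dots,y_m$ are algebraically independent on $X$.

Let ${\cal J}$ be the multiplier ideal of $(1-\varepsilon)D$ for a small rational $\varepsilon>0$, and let $T\subset X$ be the subscheme it defines. Its support lies in $\Sigma$, so $\dim T\leqslant1$. A local section $\psi$ of ${\cal J}$ at the generic point of $f(E)$ satisfies $\ord_E\psi>p-\varepsilon\ord_ED$. Since orders are integers and $\varepsilon$ is small,
\begin{equation}\label{inJ}
\ord_E\psi\geqslant p\quad\mbox{for}\quad\psi\in{\cal J}.
\end{equation}
We estimate $h^0({\cal O}_T(j))$ from both sides.\vspace{0.1cm}

{\it The upper bound.} For integers $k\geqslant s$, Nadel vanishing \cite[Theorem 9.4.8]{Laz} gives $H^i(X,{\cal J}(k))=0$ for $i>0$. The higher cohomology of ${\cal O}_X(k)$ vanishes too. So $H^0({\cal O}_X(k))$ surjects onto $H^0({\cal O}_T(k))$, and $h^0({\cal O}_T(k))=\chi({\cal O}_T(k))$. The last expression is a polynomial of degree at most one in $k$, and it is non-negative at $k=s$. Hence
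\begin{equation}\label{upper}
h^0({\cal O}_T(j))\leqslant(j-s)\,h^0({\cal O}_T(s+1))\leqslant(j+1)\binom{n+s+2}{s+1}.
\end{equation}

{\it The lower bound.} Put $\lambda_0=0$, $\lambda_i=\lambda_E(dy_1\wedge\dots\wedge dy_i)$ and $\omega_i=\lambda_i-\lambda_{i-1}$. By (\ref{logorder}), $\omega_i\geqslant0$. Define the {\it weight} of a monomial $y^\alpha$ to be $\sum\alpha_i\omega_i$.

If $\psi$ is a polynomial in $y_1,\dots,y_i$ only, then
$$
dy_1\wedge\dots\wedge dy_{i-1}\wedge d\psi=\frac{\partial\psi}{\partial y_i}\,dy_1\wedge\dots\wedge dy_i,
$$
so (\ref{logorder}) gives
\begin{equation}\label{deriv}
\ord_E\psi\leqslant\ord_E\frac{\partial\psi}{\partial y_i}+\omega_i.
\end{equation}

Now let $\psi$ be any non-zero polynomial in $y_1,\dots,y_m$, and let $\alpha_m$ be its degree in $y_m$. Differentiating $\alpha_m$ times in $y_m$ leaves a non-zero polynomial in $y_1,\dots,y_{m-1}$. Continuing in this way, we reach a non-zero constant and find a monomial $y^\alpha$ that occurs in $\psi$. By (\ref{deriv}), $\ord_E\psi$ is at most the weight of $y^\alpha$.

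In view of (\ref{inJ}), no non-trivial combination of monomials of weight less than $p$ lies in ${\cal J}$. So the monomials in $\ell_1,\dots,\ell_m$ of degree $j$ and weight less than $p$ are linearly independent in $H^0({\cal O}_T(j))$.

The average weight of a monomial of degree $j$ is $j\lambda_m/m$. By (\ref{small}) it is less than $jp/(j+1)$. As the weights are non-negative, the proportion of monomials of weight at least $p$ is less than $j/(j+1)$. Therefore
$$
h^0({\cal O}_T(j))\geqslant\frac1{j+1}\binom{m+j-1}{j}.
$$
Together with (\ref{upper}), this contradicts (\ref{count}). Q.E.D.

\end{document}
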